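\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\BJ}{\mathbf{J}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ip}{\boldsymbol{i}}
\newcommand{\rp}{\boldsymbol{r}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_\ell}
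\newcommand{\zlb}{\overline{\mathbb{Z}}_\ell}
\newcommand{\flb}{\overline{\mathbb{F}}_\ell}

\title[Quasi-projectivity of semisimple types]
{A short proof of quasi-projectivity for the $\ell$-modular semisimple types of $\GL_m(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field of residue characteristic $p$. M\'inguez and S\'echerre proved that, over an algebraically closed field of characteristic different from $p$, the representation of $\GL_m(D)$ compactly induced from a semisimple type is quasi-projective. We give a short proof which applies to every cover of a maximal simple type and needs no information on the intertwining of the cover.
\end{abstract}

\maketitle

\section*{Introduction}

\para{1}
Let $G=\GL_m(D)$, where $D$ is a finite-dimensional central division algebra over a non-Archimedean local field $F$ of residue characteristic $p$. We consider smooth representations of $G$ over an algebraically closed field $R$ of characteristic different from $p$. In positive characteristic, a representation $Q$ compactly induced from a compact open subgroup need not be projective. A substitute for projectivity was developed by Vign\'eras and Arabia \cite{V2}, after Dipper \cite{Di}. One says that $Q$ is \emph{quasi-projective} if, for every surjective morphism $\varphi:Q\to V$, the map
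\[
\End_G(Q)\to\Hom_G(Q,V),\qquad \alpha\mapsto\varphi\circ\alpha,
\]
is surjective. If $Q$ is also finitely generated, its irreducible quotients are then classified by the simple right $\End_G(Q)$-modules \cite[Appendix, Th\'eor\`eme 10]{V2}.

\para{2}
The semisimple types of $G$ are, by their definition \cite[\S2.9]{MS}, certain covers of maximal simple types of Levi subgroups. The comparison of modular representations of $G$ with Hecke modules rests on the theorem of M\'inguez and S\'echerre \cite[Th\'eor\`eme B]{MS} that they induce to quasi-projective representations. We prove it in the following form.

\begin{theon}\label{main}
Let $(\BJ,\bl)$ be any $G$-cover of a maximal simple type $(J_M,\lambda_M)$ of a Levi subgroup $M$ of $G$, for instance a semisimple type. Then $\ind_{\BJ}^G\bl$ is quasi-projective and finitely generated.
\end{theon}

\para{3}
The proof in \cite{MS} applies a criterion of Vign\'eras \cite[Lemma 3.1]{V3} to the restriction of $Q=\ind_{\BJ}^G\bl$ to $\BJ$. For this, one factors $\bl$ as $\boldsymbol{\kappa}\otimes\boldsymbol{\sigma}$ and computes the intertwining of $\boldsymbol{\kappa}$ on the pro-$p$ radical of $\BJ$ \cite[\S2.10]{MS}. The difficult case is that of several endo-classes. It is treated in an appendix by S\'echerre and Stevens, by means of common approximations of simple characters and several inductions on lattices. The same criterion is used by Kurinczuk and Stevens \cite{KS} for classical groups. We know of no earlier proof that avoids the intertwining of the cover.

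\para{4}
We look instead at the Jacquet module of $Q$ for a parabolic subgroup $P$ with Levi factor $M$. Put $Q_M=\ind_{J_M}^M\lambda_M$. There are embeddings
\[
\rp_P Q\ \hookrightarrow\ \rp_P\ip_P Q_M\ \hookrightarrow\ \bigoplus_{w\in N_G(M)/M}Q_M^w .
\]
The first is a formal property of covers. The second (Lemma \ref{key}) is the main point: the geometric lemma gives only a filtration by the $Q_M^w$, but one central element of $M$ is enough to separate its layers. The direct sum is semisimple over the subgroup $M^0$ generated by the compact subgroups of $M$. Hence every quotient map of $\rp_PQ$ splits over $J_M$, and this gives Theorem~\ref{main}.

Three results are quoted in the proof, all of them also used in \cite{MS}: the geometric lemma, the admissibility of irreducible representations, and the intertwining of the complex Heisenberg representation attached to a single maximal simple character. From \cite{MS} we take only definitions. We do not recover the intertwining formula of its appendix, which has other uses.

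\para{5}
Several ideas are borrowed. Separating the layers of the geometric lemma by the centre of $M$ is the device behind the algebraic construction of intertwining operators \cite[\S IV.1]{Wa}, \cite{Da2}. The overall plan has a model in the modular Harish-Chandra theory of finite groups \cite{GHM}, where the Mackey formula is a direct sum to begin with. The facts on covers and on maximal simple types in Sections \ref{S1} and \ref{S2} are known, and are proved here so that the whole argument can be seen. What we add is Section \ref{S3}.

\para{6}
Section \ref{S2} also leads quickly to the description of the reduction of cuspidal representations given in \cite[Th\'eor\`eme A]{MS}. Let $\ell\ne p$ be a prime, and let $\nu$ be the $\flb$-character of $G$ given by the absolute value of the reduced norm. As a complement, we prove the following in Section \ref{S4}.

\begin{theon}\label{red}
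The reduction modulo $\ell$ of an integral irreducible cuspidal $\qlb$-representation of $G$ has the form $[\rho]+[\rho\nu]+\dots+[\rho\nu^{a-1}]$, with $\rho$ irreducible and cuspidal and $a\ge1$.
\end{theon}

\section*{Notation and conventions}

\para{1}
For a division algebra $D'$ of finite dimension over $F$, we write $\mathcal{O}_{D'}$, $\mathfrak{p}_{D'}$, $\kk_{D'}$ for its ring of integers, maximal ideal and residue field, and $q_{D'}=|\kk_{D'}|$. We fix a uniformizer $\varpi_F$ of $F$ and a square root of $q_F$ in $R$.

\para{2}
Representations are smooth, with coefficients in $R$. Those of a pro-$p$ group are semisimple, and one can average over such a group. If $\tau$ is a representation of a subgroup $H$, then $\tau^g$ is the representation $x\mapsto\tau(gxg^{-1})$ of $H^g=g^{-1}Hg$. For $H$ open, we identify $\tau$ with the space of functions in $\ind_H^G\tau$ supported in $H$. Thus $\ind_H^G\tau$ is the direct sum of the translates $g\tau$, for $g\in G/H$.

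\para{3}
We write $G_m=\GL_m(D)$, and $G_m^0$ for the subgroup of elements whose reduced norm is a unit. A Levi subgroup $M$ of $G$ is identified with a product $G_{m_1}\times\dots\times G_{m_r}$, and we put $M^0=G^0_{m_1}\times\dots\times G^0_{m_r}$. This group contains all compact subgroups of $M$ and is normal in $N_G(M)$.

\section{Preliminaries}\label{S1}

\para{1.1}
Let $P=MN$ be a parabolic subgroup of $G$, with opposite $P^-=MN^-$. We write $V_N$ for the $N$-coinvariants of a representation $V$. A vector maps to zero in $V_N$ if and only if its average over some compact open subgroup of $N$ is zero. The normalized parabolic restriction and induction functors $\rp_P$ and $\ip_P$ are exact, and the characters used to normalize them are trivial on $M^0$. A representation, irreducible or not, is \emph{cuspidal} if all its proper Jacquet modules vanish. Every irreducible representation of $G$ is admissible \cite[II.2.8]{V1}.

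\para{1.2}
Let $w_1,\dots,w_n$ be representatives of $N_G(M)/M$. We use the cuspidal case of the geometric lemma (\cite[2.12 and 5.2]{BZ}; see \cite[II.2]{V1} and \cite[\S2]{Da2} for general $R$). It states that, for $\tau$ a cuspidal representation of $M$, the representation $X=\rp_P\ip_P\tau$ has a filtration
\begin{equation}\label{geom}
0=X_0\subseteq X_1\subseteq\dots\subseteq X_n=X,\qquad X_k/X_{k-1}\simeq\tau^{w_k},
\end{equation}
for a suitable numbering of the $w_k$. The filtration and the isomorphisms are functorial in $\tau$.

\para{1.3}
Let $\bl$ and $\lambda_M$ be irreducible representations of compact open subgroups $\BJ\subseteq G$ and $J_M\subseteq M$. Put
\[
Q=\ind_{\BJ}^G\bl,\qquad Q_M=\ind_{J_M}^M\lambda_M .
\]
The algebra $\mathcal{H}=\End_G(Q)$ consists of the compactly supported functions $\Phi:G\to\End_R(\bl)$ which transform by $\bl$ on both sides. Such a function acts on $f\in Q$ and on $\phi\in\Hom_{\BJ}(\bl,V)=\Hom_G(Q,V)$ by
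\begin{equation}\label{act}
(\Phi f)(g)=\sum_{x\in G/\BJ}\Phi(x)f(x^{-1}g),\qquad
\phi\,\Phi=\sum_{x\in G/\BJ}x\circ\phi\circ\Phi(x^{-1}).
\end{equation}
A central element $z$ of $M$ is \emph{strongly positive} if the groups $z^{-i}(\BJ\cap N)z^i$ and $z^{i}(\BJ\cap N^-)z^{-i}$ increase with $i\in\mathbb{Z}$, with unions $N$ and $N^-$ and trivial intersections. The pair $(\BJ,\bl)$ is a \emph{$G$-cover} of $(J_M,\lambda_M)$ \cite[8.1]{BK2} if the following hold for every $P$ with Levi factor $M$.
\begin{enumerate}
\item[(C1)] We have $\BJ\cap M=J_M$ and $\BJ=(\BJ\cap N)J_M(\BJ\cap N^-)$. The representation $\bl$ extends $\lambda_M$ and is trivial on $\BJ\cap N$ and $\BJ\cap N^-$.
\item[(C2)] For some strongly positive $z$, the coset $\BJ z\BJ$ supports an invertible element of $\mathcal{H}$.
\end{enumerate}
Exchanging $P$ and $P^-$ shows that one may write $\BJ z^{-1}\BJ$ in (C2) instead.

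The first part of the next proposition is \cite[7.9]{BK2} and \cite[II.10.1]{V2}. The second is the easy half of an isomorphism due to Blondel \cite{Bl}; see also \cite[\S2]{Da1}.

\begin{prop}\label{cover}
Let $(\BJ,\bl)$ be a $G$-cover of $(J_M,\lambda_M)$.
\begin{enumerate}
\item For every representation $V$ of $G$, the natural map $\Hom_{\BJ}(\bl,V)\to\Hom_{J_M}(\lambda_M,V_N)$ is bijective.
\item The representation $Q$ embeds in $\ip_PQ_M$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z$ strongly positive, put $N_i=z^{-i}(\BJ\cap N)z^i$ and let $e_i$ denote averaging over $N_i$. By (C1), the coset $\BJ z\BJ$ is the disjoint union of the $uz\BJ$, for $u\in N_0/N_{-1}$. By Schur's lemma for $\lambda_M$, elements of $\mathcal{H}$ take scalar values at $z$ and $z^{-1}$.

(1) Choose $z$ so that $\BJ z^{-1}\BJ$ supports an invertible element. By \eqref{act}, the operator $T\phi=e_0z\phi$ is then bijective on $\Hom_{\BJ}(\bl,V)$. Write $\bar\phi$ for the composite of $\phi$ with $V\to V_N$. For $i\ge0$ we have
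\[
T^i\phi=e_0z^i\phi=z^ie_i\phi,\qquad \overline{T\phi}=z\bar\phi .
\]
If $\bar\phi=0$, then $e_i\phi=0$ for large $i$, and so $\phi=0$.

Now let $\psi\in\Hom_{J_M}(\lambda_M,V_N)$, and lift it to a linear map $\phi$ into $V$. For large $i$, the operator $e_i$ kills the finitely many maps $x\phi-\phi\lambda_M(x)$, $x\in J_M$. It commutes with $J_M$, so on replacing $\phi$ by $e_i\phi$ we may assume that $\phi$ is $J_M$-equivariant. For large $k$, the element $z^k\phi$ of $\Hom_R(\bl,V)$ is fixed by $J_M(\BJ\cap N^-)$. Its $\BJ$-orbit is then its $N_0$-orbit, so the mean $\phi'=e_0z^k\phi$ of this orbit is $\BJ$-equivariant. The element $T^{-k}\phi'$ maps to $\psi$.

(2) The formula
\[
\iota(f)(g)(x)=\int_N f(uxg)\,du,\qquad f\in Q,\ g\in G,\ x\in M,
\]
defines a morphism from $Q$ to the unnormalized parabolic induction of $Q_M$. The latter is isomorphic to $\ip_PQ_M$, since $Q_M$ is isomorphic to its twist by any character trivial on $J_M$.

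This time choose $z$ so that $\BJ z\BJ$ supports an invertible element. By \eqref{act}, a multiple $S$ of this element acts on $Q$ as follows: $(Sf)(g)$ is the mean of $f$ over $z^{-1}N_0g=N_1z^{-1}g$. Hence $(S^if)(g)$ is the mean of $f$ over $N_iz^{-i}g$. Suppose that $\iota(f)=0$, so that $f$ has integral zero on every coset $Nh$. Let $C$ be the support of $f$, and take $i$ so large that $N_i\supseteq N\cap CC^{-1}$. Every coset $N_ih$ then either misses $C$ or contains $Nh\cap C$. Thus $S^if=0$, and $f=0$.
\end{proof}

\section{Maximal simple types}\label{S2}

In this section we show that the compact induction of a maximal simple type of $M$ is cuspidal, and semisimple over $M^0$. Lemma \ref{eta} and its use for irreducibility follow \cite[5.3.2]{BK1}, \cite[\S8]{V3} and \cite[\S3.1]{MS}.

\subsection{Definition}\label{deftype}
A maximal simple type $(J,\lambda)$ of $G$ \cite[\S\S2.3--2.5]{MS} comes with a normal open pro-$p$ subgroup $J^1$ of the compact open subgroup $J$, and a field extension $E$ of $F$ inside $\Mat_m(D)$. The centralizer $B$ of $E$ is identified with $\Mat_{m'}(D')$, for a central division algebra $D'$ over $E$. Put
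\[
U=\GL_{m'}(\mathcal{O}_{D'}),\qquad U^1=1+\Mat_{m'}(\mathfrak{p}_{D'}),
\]
and view a uniformizer $\varpi$ of $D'$ as a scalar matrix in $B^\times$. We need only the following properties.
\begin{enumerate}
\item[(S1)] We have $J=UJ^1$ and $U\cap J^1=U^1$, and $\varpi$ normalizes $J$ and $J^1$. Moreover $\lambda=\kappa\otimes\sigma$, where $\sigma$ is an irreducible cuspidal representation of $J/J^1=\GL_{m'}(\kk_{D'})$.
\item[(S2)] The restriction $\eta$ of $\kappa$ to $J^1$ is irreducible, and $\Hom_{J\cap J^g}(\kappa,\kappa^g)\ne0$ for all $g\in B^\times$.
\item[(S3)] The space $\Hom_{J^1\cap (J^1)^g}(\eta,\eta^g)$ has dimension $1$ if $g\in J^1B^\times J^1$, and is zero otherwise.
\end{enumerate}
Properties (S1) and (S2) are built into the definition: $\eta$ is the Heisenberg representation of a simple character, and $\kappa$ is a $\beta$-extension of it. Property (S3) is the intertwining formula for $\eta$, proved over $\mathbb{C}$ in \cite[\S2]{Se}; see also \cite{SS2}. It concerns only representations of finite $p$-groups, so it holds over $R$ as well \cite[\S15.5]{Ser}. In level zero, $E=F$, $J=U$ and $\kappa$ is trivial.

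The $J^1$-stable subspaces of $\kappa\otimes\sigma$ are the $\kappa\otimes W$, with $W$ a subspace of $\sigma$. Hence $\lambda$ is irreducible. For fixed $\kappa$ it determines $\sigma\simeq\Hom_{J^1}(\kappa,\lambda)$. Note also that $\kappa^\varpi\simeq\kappa$, by (S2).

\subsection{Compact induction}

\begin{lemm}\label{eta}
The $\eta$-isotypic component of $\ind_J^G\lambda$ is $\bigoplus_{i\in\mathbb{Z}}\varpi^i\lambda$.
\end{lemm}

\begin{proof}
Each $\varpi^i\lambda$ is $\eta$-isotypic. Conversely, suppose that $\eta$ occurs in the space of functions supported in $JgJ^1$. By Frobenius reciprocity there is a nonzero
\[
\phi\in\Hom_{J^1\cap J^g}(\eta,\kappa^g\otimes\sigma^g).
\]
Since $\lambda$ is $\eta$-isotypic, (S3) gives $g\in J^1B^\times J^1$. By the Cartan decomposition of $B^\times$, we may choose $g$ in its double coset so that
\[
g\in\operatorname{diag}(\varpi^{a_1},\dots,\varpi^{a_{m'}})\,U,\qquad a_1\le\dots\le a_{m'} .
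\]
Let $\phi_0$ be a nonzero element of $\Hom_{J\cap J^g}(\kappa,\kappa^g)$. By (S3) we have $\phi=\phi_0\otimes v$ for a nonzero vector $v$ of $\sigma$. Both $\phi$ and $\phi_0$ are equivariant for $J^1\cap J^g$, so $v$ is fixed by $gJ^1g^{-1}\cap J$, and in particular by $gU^1g^{-1}\cap U$. If $a_k<a_{k+1}$ for some $k$, the image of this group in $\GL_{m'}(\kk_{D'})$ contains the unipotent radical of the standard parabolic subgroup of type $(k,m'-k)$. This contradicts the cuspidality of $\sigma$. So the $a_k$ are all equal, and $JgJ^1=J\varpi^{a_1}$.
\end{proof}

\begin{prop}\label{max}
The representation $Y=\ind_J^{G^0}\lambda$ is irreducible and admissible, and $\ind_J^G\lambda$ is cuspidal.
\end{prop}

\begin{proof}
By Lemma \ref{eta}, the $\eta$-isotypic component of $Y$ is $\lambda$. If $W$ is a nonzero subrepresentation of $Y$, evaluation at $1$ is a nonzero $J^1$-morphism $W\to\lambda$. Since $J^1$ is pro-$p$, it follows that $W$ contains $\eta$. So $W\cap\lambda\neq0$, whence $W\supseteq\lambda$ and $W=Y$. Thus $Y$ is irreducible. It generates the finitely generated representation $\ind_J^G\lambda$, so it embeds in an irreducible quotient of the latter, and is therefore admissible.

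Let $P=MN$ be any proper parabolic subgroup of $G$, and suppose that $J\cap N$ fixes a nonzero $v\in\lambda$. Choose a compact open subgroup $H\subseteq\ker\lambda$ with $H=(H\cap N)(H\cap P^-)$, and a central element $z$ of $M$ which lies in $G^0$, has unbounded powers, and satisfies $z(H\cap P^-)z^{-1}\subseteq H$. (For $P$ standard, take a principal congruence subgroup and $z=(\varpi_F^{c_1},\dots,\varpi_F^{c_r})$ with $c_1>\dots>c_r$ and $\sum m_ic_i=0$.) For $i\ge0$ we have
\[
J\cap z^iHz^{-i}\subseteq J\cap NH=(J\cap N)H,
\]
so this group fixes $v$. Hence $Jz^iH$ supports an $H$-invariant function in $Y$ with value $v$ at $z^i$. There are infinitely many such double cosets, which contradicts admissibility.

Thus averaging over $J\cap N$ kills $\lambda$, for every proper $P$. Applying this to $P^g$, we see that each translate $g\lambda$ maps to zero in $(\ind_J^G\lambda)_N$.
\end{proof}

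A maximal simple type of $M=G_{m_1}\times\dots\times G_{m_r}$ is a tensor product of maximal simple types of the factors.

\begin{coro}\label{levi}
If $(J_M,\lambda_M)$ is a maximal simple type of $M$, then $Q_M=\ind_{J_M}^M\lambda_M$ is cuspidal and its restriction to $M^0$ is semisimple.
\end{coro}

\begin{proof}
By Proposition \ref{max}, $Q_M$ is an external tensor product of cuspidal representations, so it is cuspidal. Likewise $\ind_{J_M}^{M^0}\lambda_M$ is an external tensor product of irreducible admissible representations, so it is irreducible. Its translates under $M$ span $Q_M$.
\end{proof}

\section{Covers and quasi-projectivity}\label{S3}

In this section we prove Theorem \ref{main}. Fix a parabolic subgroup $P=MN$ and an irreducible representation $\lambda_M$ of a compact open subgroup $J_M$ of $M$, and put $Q_M=\ind_{J_M}^M\lambda_M$. Simple types enter only through Corollary \ref{levi}.

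\subsection{Separating the layers of the geometric lemma}

\begin{lemm}\label{key}
If $Q_M$ is cuspidal, then $X=\rp_P\ip_PQ_M$ embeds in $Q_M^{w_1}\oplus\dots\oplus Q_M^{w_n}$.
\end{lemm}

\begin{proof}
Let $z$ be the central element $(\varpi_F,\varpi_F^2,\dots,\varpi_F^r)$ of $M$, and put $z_k=w_kzw_k^{-1}$. We also write $z_k$ for the $M$-endomorphism of $Q_M$ that it defines. The group $N_G(M)/M$ permutes the factors of $M$ faithfully, so for $j\ne k$ the element $z_j^{-1}z_k$ generates an infinite discrete subgroup. No nonzero compactly supported function on $M$ is invariant under such a subgroup. Hence $z_j-z_k$ is injective on $Q_M$.

Define $M$-endomorphisms of $X$ by
\[
A_k=z-\rp_P\ip_P(z_k),\qquad 1\le k\le n,
\]
where the first term is the action of $z\in M$ on $X$. By functoriality, $A_k$ preserves the filtration \eqref{geom} and acts on $X_j/X_{j-1}\simeq Q_M^{w_j}$ as $z_j-z_k$. It is therefore zero on the $k$th layer and injective on all the others.

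It follows that $A_{k+1}\circ\dots\circ A_n$ maps $X$ into $X_k$ and is injective on the $k$th layer. (For $k=n$ this composite is the identity.) So it gives an $M$-morphism
\[
\theta_k:X\to X_k/X_{k-1}\simeq Q_M^{w_k}
\]
which kills no element of $X_k\smallsetminus X_{k-1}$. The morphism $(\theta_1,\dots,\theta_n)$ is thus injective.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theo}\label{general}
Suppose that $Q_M$ is cuspidal and that its restriction to $M^0$ is semisimple. Then, for every $G$-cover $(\BJ,\bl)$ of $(J_M,\lambda_M)$, the representation $Q=\ind_{\BJ}^G\bl$ is quasi-projective and finitely generated.
\end{theo}

\begin{proof}
The finite-dimensional space $\bl$ generates $Q$. By Proposition \ref{cover}(2), the exactness of $\rp_P$ and Lemma \ref{key}, the representation $\rp_PQ$ embeds in $\bigoplus_kQ_M^{w_k}$. Each $w_k$ normalizes $M^0$, so this sum is semisimple over $M^0$. Hence $Q_N$ is semisimple over $M^0$.

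Let $\varphi:Q\to V$ be surjective. The induced surjection $Q_N\to V_N$ then has an $M^0$-equivariant section. As $J_M\subseteq M^0$, the map
\[
\Hom_{J_M}(\lambda_M,Q_N)\to\Hom_{J_M}(\lambda_M,V_N)
\]
is surjective. By Proposition \ref{cover}(1) and Frobenius reciprocity, this is the map $\alpha\mapsto\varphi\circ\alpha$ from $\End_G(Q)$ to $\Hom_G(Q,V)$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{general} and Corollary \ref{levi}.

\begin{rema}
Theorem \ref{general} holds, with the same proof, for any connected reductive group over $F$, with $M^0$ the subgroup generated by the compact subgroups of $M$. In Lemma \ref{key}, take for $z$ the value at $\varpi_F$ of a cocharacter of the split centre of $M$ whose stabilizer in $N_G(M)/M$ is trivial.
\end{rema}

\section{Reduction of cuspidal representations}\label{S4}

In this section, which is not needed for Theorem \ref{main}, we prove Theorem \ref{red}. The plan is that of \cite[\S3.5]{MS}. The simplification is that the length $a$ is identified directly as the size of one Frobenius orbit.

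\subsection{Extensions of a maximal simple type}
Let $(J,\lambda)$ satisfy (S1)--(S3). Let $b$ be the number of isomorphism classes among the $\sigma^{\varpi^i}$, and put $K=\langle\varpi^b\rangle J$. The group $K$ normalizes $\lambda$, and $K/J$ is infinite cyclic. So $\lambda$ extends to $K$, and by Schur's lemma two extensions differ by a character of $K/J$.

\begin{lemm}\label{ext}
For every extension $\Sigma$ of $\lambda$ to $K$, the representation $\ind_K^G\Sigma$ is irreducible and cuspidal.
\end{lemm}

\begin{proof}
It is a quotient of $\ind_J^G\lambda$. It is therefore cuspidal, and by Lemma \ref{eta} its $\eta$-isotypic component is $\lambda\oplus\varpi\lambda\oplus\dots\oplus\varpi^{b-1}\lambda$. The summands are irreducible and pairwise non-isomorphic as representations of $J$. As in Proposition \ref{max}, a nonzero subrepresentation contains $\eta$. It then contains one of the $\varpi^i\lambda$, and each of these generates $\ind_K^G\Sigma$.
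\end{proof}

\subsection{Reduction modulo $\ell$}
The reduction of an integral irreducible $\qlb$-representation is the class of $L\otimes\flb$ in the Grothendieck group, for any stable $\zlb$-lattice $L$ \cite[II.5.11]{V1}. We quote two further results.
\begin{enumerate}
\item Every irreducible cuspidal representation of $G$ over $\qlb\simeq\mathbb{C}$ contains a maximal simple type (\cite{SS1}, and \cite{GSZ} in level zero).
\item Let $\kk/\kk_{D'}$ be an extension of degree $m'$, with Galois group $\Delta$. The irreducible cuspidal $\qlb$-representations of $\GL_{m'}(\kk_{D'})$ are parametrized, compatibly with field automorphisms, by the $\Delta$-orbits of size $m'$ of characters of $\kk^\times$ \cite{Gr}. Their reductions are irreducible and cuspidal. Two reductions are isomorphic if and only if the prime-to-$\ell$ parts of the parameters are $\Delta$-conjugate \cite{Ja}.
\end{enumerate}

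\begin{proof}[Proof of Theorem \ref{red}]
Let $\tilde\rho$ be the given representation, and let $(J,\tilde\lambda)$ be a maximal simple type in it, with $\tilde\lambda=\tilde\kappa\otimes\tilde\sigma$. Define $\tilde b$ and $\tilde K$ as above. An extension of $\tilde\lambda$ makes $\tilde K/J$ act on the finite-dimensional space $\Hom_J(\tilde\lambda,\tilde\rho)$, and an eigenvector gives an extension $\tilde\Sigma$ contained in $\tilde\rho$. By Lemma \ref{ext}, we have $\tilde\rho\simeq\ind_{\tilde K}^G\tilde\Sigma$. The central character is integral and $\tilde K$ is compact modulo the centre, so $\tilde\Sigma$ has a stable lattice. Inducing it gives a stable lattice in $\tilde\rho$.

Let $\kappa$ and $\sigma$ be the reductions of $\tilde\kappa$ and $\tilde\sigma$. Since $J^1$ is pro-$p$, the restriction of $\kappa$ to $J^1$ is irreducible and satisfies (S3). A nonzero intertwining operator for $\tilde\kappa$ can be scaled to be integral with nonzero reduction, so (S2) holds too. Thus $\lambda=\kappa\otimes\sigma$ satisfies (S1)--(S3). Its invariant $b$ divides $\tilde b$, and $K/\tilde K$ is cyclic of order $a=\tilde b/b$.

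The reduction of $\tilde\Sigma$ extends $\lambda$ to $\tilde K$. As characters of $\tilde K/J$ extend to $K/J$, it is the restriction of an extension $\Sigma$ of $\lambda$ to $K$. Hence the reduction of $\tilde\rho$ is the class of
\[
\ind_{\tilde K}^G\Sigma\simeq\ind_K^G\bigl(\Sigma\otimes\flb[K/\tilde K]\bigr).
\]
Put $\rho=\ind_K^G\Sigma$, which is irreducible and cuspidal by Lemma \ref{ext}. It remains to show that the composition factors of $\flb[K/\tilde K]$ are $1,\nu,\dots,\nu^{a-1}$. We may assume that $a>1$, and it is then enough to show that the order of $\nu(\varpi^b)$ is the prime-to-$\ell$ part of $a$.

On $B^\times$, the reduced norm of $G$ is that of $B$ followed by the norm of $E/F$. Hence $\nu(\varpi^b)=t^{-1}$, where $t=q_E^{m'b}$. Write a parameter of $\tilde\sigma$ as $\chi\psi$, with $\chi$ of order prime to $\ell$ and $\psi$ of order $\ell^s$. Conjugation by $\varpi$ acts on $\kk_{D'}$ by a generator of $\Gal(\kk_{D'}/\kk_E)$. So, by (2), the $\Gal(\kk/\kk_E)$-orbit of $\chi\psi$ has size $m'\tilde b$, while that of $\chi$ is a union of $b$ orbits under $\Delta$, all of the same size dividing $m'$. Raising to the power $t$ therefore fixes $\chi$ and moves $\chi\psi$ in an orbit of size $a$. In other words, $a$ is the order of $t$ modulo $\ell^s$. Since $a>1$ we have $s\ge1$, and the prime-to-$\ell$ part of $a$ is the order of $t$ modulo $\ell$, as required.
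\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem{Bl} C. Blondel, \emph{Quelques propri\'et\'es des paires couvrantes}, Math. Ann. \textbf{331} (2005), 243--257.

\bibitem{BK1} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton Univ. Press, 1993.

\bibitem{BK2} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. (3) \textbf{77} (1998), 582--634.

\bibitem{Da1} J.-F. Dat, \emph{Types et inductions pour les repr\'esentations modulaires des groupes $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 1--38.

\bibitem{Da2} J.-F. Dat, \emph{$\nu$-tempered representations of $p$-adic groups. I: $l$-adic case}, Duke Math. J. \textbf{126} (2005), 397--469.

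\bibitem{Di} R. Dipper, \emph{On quotients of Hom-functors and representations of finite general linear groups. I}, J. Algebra \textbf{130} (1990), 235--259.

\bibitem{GHM} M. Geck, G. Hiss and G. Malle, \emph{Towards a classification of the irreducible representations in non-defining characteristic of a finite group of Lie type}, Math. Z. \textbf{221} (1996), 353--386.

\bibitem{GSZ} M. Grabitz, A.~J. Silberger and E.-W. Zink, \emph{Level zero types and Hecke algebras for local central simple algebras}, J. Number Theory \textbf{91} (2001), 92--125.

\bibitem{Gr} J.~A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem{Ja} G. James, \emph{The irreducible representations of the finite general linear groups}, Proc. London Math. Soc. (3) \textbf{52} (1986), 236--268.

\bibitem{KS} R. Kurinczuk and S. Stevens, \emph{Cuspidal $\ell$-modular representations of $p$-adic classical groups}, J. Reine Angew. Math. \textbf{764} (2020), 23--69; arXiv:1509.02212.

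\bibitem{MS} A. M\'inguez and V. S\'echerre, \emph{Types modulo $\ell$ pour les formes int\'erieures de $\GL_n$ sur un corps local non archim\'edien}, with an appendix by V. S\'echerre and S. Stevens, Proc. London Math. Soc. (3) \textbf{109} (2014), 823--891; arXiv:1404.0804.

\bibitem{Se} V. S\'echerre, \emph{Repr\'esentations lisses de $\GL(m,D)$. II: $\beta$-extensions}, Compos. Math. \textbf{141} (2005), 1531--1550.

\bibitem{SS1} V. S\'echerre and S. Stevens, \emph{Repr\'esentations lisses de $\GL_m(D)$. IV: repr\'esentations supercuspidales}, J. Inst. Math. Jussieu \textbf{7} (2008), 527--574.

\bibitem{SS2} V. S\'echerre and S. Stevens, \emph{Smooth representations of $\GL_m(D)$. VI: semisimple types}, Int. Math. Res. Not. (2012), 2994--3039.

\bibitem{Ser} J.-P. Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

\bibitem{V1} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\ne p$}, Progr. Math. 137, Birkh\"auser, 1996.

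\bibitem{V2} M.-F. Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, with an appendix by A. Arabia, Selecta Math. (N.S.) \textbf{4} (1998), 549--623.

\bibitem{V3} M.-F. Vign\'eras, \emph{Irreducible modular representations of a reductive $p$-adic group and simple modules for Hecke algebras}, European Congress of Mathematics (Barcelona, 2000), Vol.~I, Progr. Math. 201, Birkh\"auser, 2001, 117--133.

\bibitem{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}

\end{document}
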